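\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mdframed,booktabs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathsf h}
\newcommand{\Ht}{\mathsf H}
\newcommand{\birth}{\mathsf b}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\diam}{Diam}
\newcommand{\LimA}{\ensuremath{(\mathsf{Lim}_{1/f})}}
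\newcommand{\LimB}{\ensuremath{(\mathsf{Lim}_{1/f^2})}}
\newcommand{\LimP}{\ensuremath{(\mathsf{Lim}_{\varphi})}}
\newcommand{\LimN}{\ensuremath{(\mathsf{Lim}_{\nu})}}
\newcommand{\Tight}{\ensuremath{(\mathsf{Tight})}}

\title{Uniform attachment with freezing:\\ Sharp conditions for scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellin, Blanc-Renaudie, Kammerer and Kortchemski proved that critical uniform attachment trees with freezing converge to a random compact real tree $\T(f)$, under two integral conditions and a uniform bound on the number of active vertices. They left open whether the uniform bound is needed. We show that it is not, and that the two integral conditions are necessary as well as sufficient. We then treat arbitrary freezing sequences. We characterise tightness, Gromov--Hausdorff convergence, and Gromov--Hausdorff--Prokhorov convergence to trees with an atomless height distribution, and we list all the possible scaling limits. We also show that $\T(f)$ has dimension $2$ for every $f$.
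\end{abstract}

\tableofcontents

\section{Introduction}

A uniform attachment tree with freezing is a random recursive tree whose vertices may be frozen, after which they receive no further children. Bellin, Blanc-Renaudie, Kammerer and Kortchemski introduced the model in \cite{BBKKa}. In \cite{BBKKb} they obtained scaling limits when the number of non-frozen vertices behaves like a power of the size. Our purpose is to decide when scaling limits exist, and to find all of them.

\paragraph{Uniform attachment with freezing.}
The input is a deterministic word $(x_1,\dots,x_n)\in\{-1,1\}^n$. The tree starts as a single active vertex, its root. At step $i$ an active vertex is picked uniformly. It is given a new active child if $x_i=1$, and it is frozen if $x_i=-1$. Thus $S_i=1+x_1+\dots+x_i$ vertices are active after step $i$. We assume that $S_i\ge1$ for $i\le n$, and we call $\T_n$ the final tree. The word may depend on $n$.

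\paragraph{Scaling limits.}
The central result of \cite{BBKKb}, Theorem 2.3 there, concerns the critical regime $S_{\lfloor nt\rfloor}\approx\sqrt n f(t)$. It states that $\T_n/\sqrt n$ converges to a random tree $\T(f)$ for the Gromov--Hausdorff--Prokhorov (GHP) topology, under two integral conditions and the bound $\max_iS_i=O(\sqrt n)$. Whether this bound can be removed is left open. Our results, stated in Section \ref{sec:results}, are as follows.
\begin{itemize}
\item[--] \emph{Critical regime.} The bound can be removed, and convergence to $\T(f)$ is equivalent to the two integral conditions (Theorem \ref{thm:critical}). The tree $\T(f)$ always has dimension $2$ (Theorem \ref{thm:dim}).
\item[--] \emph{Tightness.} For arbitrary words, the rescaled trees are tight if and only if an explicit deterministic condition holds (Theorem \ref{thm:tight}). It holds whenever the height is of order at least $\sqrt n$.
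\item[--] \emph{Convergence.} For arbitrary words, we give necessary and sufficient conditions for Gromov--Hausdorff (GH) convergence, and for GHP convergence to a tree with an atomless height distribution (Theorem \ref{thm:iff}).
\item[--] \emph{Limits.} We describe all the GHP limits, for all words and all normalisations (Theorem \ref{thm:all}).
\end{itemize}

\paragraph{Main ideas.}
We use the growth-coalescent construction of \cite{BBKKa}. In it, a step $x_i=1$ adds $1/S_i$ to expected heights, and merges two given lineages with probability about $2/S_i^2$. By the Cauchy--Schwarz inequality, a gain of height of order $\sqrt n$ forces a positive amount of coalescence. We therefore cut the tree into slices of equal height rather than equal duration, and count the lineages which cross each slice. No chaining is needed. For general words $S_i$ may be bounded at some times, and the limit need not be a time-changed Kingman coalescent. However, all the one-step transition matrices commute, so the coalescent is determined by products of eigenvalues. These products can be read from the law of the limiting tree, which gives the converse statements.

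\paragraph{Relation with earlier work.}
From \cite{BBKKa} we use the two facts recalled in Theorem \ref{thm:known}. Two of our arguments are adapted from \cite{BBKKb}: the replacement of graph distances by their means (Proposition 4.3 there), and a recursion for the mean number of lineages (proof of Lemma 6.6 there). The coalescent behind $\T(f)$ is due to Aldous \cite{Ald98}. When $\int_0f^{-2}=\infty$ he constructed the corresponding continuum object under integrability assumptions only, and we claim no novelty for its compactness in that case. The eigenfunctions in Lemma \ref{lem:lineages} are classical, see \cite{Tav84}.

Related models with a prescribed profile have been studied since \cite{BBKKb}. Blanc-Renaudie and Kammerer \cite{BK24} give sufficient conditions for the convergence of trees with fixed degrees and heights. Their proof adds uniformly chosen vertices at given heights to the sample, as ours does. Li, Wang and Zheng \cite{LWZ25} prove the convergence of contour functions of Cannings trees under moment conditions. For coalescents in populations of varying size and with bottlenecks, see \cite{KK03,GMS22}.

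\paragraph{Plan of the paper.}
Section \ref{sec:results} contains the statements. Section \ref{sec:discrete} recalls the growth-coalescent construction and computes the laws of its lineages. Section \ref{sec:distances} gathers deterministic estimates and estimates on distances. Arbitrary words are treated in Section \ref{sec:general}, and the critical regime in Section \ref{sec:critical}. Appendix \ref{sec:app} recalls the topologies.

\section{Scaling limits: main results}\label{sec:results}

Throughout, $n$ tends to infinity along an infinite set of integers. For each $n$ we are given a word $\mathbf x^n$ of length $n$ whose walk $S^n$ stays positive; we often drop the superscript. The tree $\T_n$ carries its root, its graph distance and the uniform probability measure on its vertices. \emph{The GH and GHP topologies are the rooted ones unless stated otherwise.}

We extend the word by $x_i=-1$ for $n<i\le\tau_n:=n+S_n$. This freezes the remaining vertices and does not change the tree. Call $i\le\tau_n$ an \emph{up-step} if $x_i=1$ and a \emph{down-step} otherwise. The number of down-steps is the number of vertices, $N_n=(n+1+S_n)/2$. Put $\lambda_i=1/\binom{S_i}2$ for an up-step and $\lambda_i=0$ for a down-step. For $0\le i\le k\le\tau_n$ and $j\ge2$, set
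\[
\h_n(k)=\sum_{l\le k,\ x_l=1}\frac1{S_l},\qquad
L_n[i,k]=\sum_{l=i+1}^k\lambda_l,\qquad
\ph^n_j[i,k]=\prod_{l=i+1}^k\Big(1-\tbinom j2\lambda_l\Big)_+ .
\]
Finally let $\h_n=\h_n(n)$, which is denoted by $\h_n^+$ in \cite{BBKKa,BBKKb}.

\subsection{Critical regime}

Let $f:[0,1]\to[0,\infty)$ be measurable, with $1/f\in\mathrm L^1([0,1])\cap\mathrm L^2_{\rm loc}((0,1))$. The two integral conditions of \cite{BBKKb} are the following.
\begin{mdframed}
\begin{description}
\item[\LimA] $t\mapsto\sqrt n/S^n_{\lfloor nt\rfloor}$ converges to $1/f$ in $\mathrm L^1([0,1])$.
\item[\LimB] $\int_a^b n\,(S^n_{\lfloor nt\rfloor})^{-2}\,dt\to\int_a^bf(t)^{-2}\,dt$ whenever $0<a<b<1$.
\end{description}
\end{mdframed}

\begin{theorem}\label{thm:critical}
For every such $f$ there are words which satisfy both conditions. Moreover, there is a random compact rooted measured real tree $\T(f)$ such that, for any words $(\mathbf x^n)$, the following are equivalent:
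\begin{enumerate}
\item[(i)] \LimA{} and \LimB{} hold;
\item[(ii)] $\T_n/\sqrt n\to\T(f)$ in distribution for the GHP topology;
\item[(iii)] $\T_n/\sqrt n\to\T(f)$ in distribution for the unrooted GHP topology.
\end{enumerate}
\end{theorem}

Theorem 2.3 of \cite{BBKKb} is the implication (i)$\Rightarrow$(iii) under the further assumption $\max_iS^n_i=O(\sqrt n)$, which forces $f$ to be essentially bounded. In particular our $\T(f)$ is theirs whenever the latter is defined.

\begin{theorem}\label{thm:dim}
Almost surely, the mass measure of $\T(f)$ has full support, and the Hausdorff, packing and Minkowski dimensions of $\T(f)$ are all equal to $2$.
\end{theorem}

The lower bound $2$ is mentioned in \cite{BBKKb}, where the upper dimensions are expected to depend on the behaviour of $f$ near $0$. Theorem \ref{thm:dim} shows that they do not.

\subsection{Arbitrary words: tightness}

\begin{mdframed}
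\begin{description}
\item[\Tight] For every $\e\in(0,1)$, $\displaystyle\ \liminf_{n\to\infty}\ \min\big\{L_n[i,k]:\ \h_n(k)-\h_n(i)\ge\e\h_n\big\}>0$.
\end{description}
\end{mdframed}

\begin{theorem}\label{thm:tight}
If \Tight{} holds, then $(\T_n/\h_n)$ is tight for the GHP topology. If it fails, then $(\T_n/\h_n)$ is not even tight for the unrooted GH topology.
\end{theorem}

\subsection{Arbitrary words: convergence}

A \emph{clock} is a sequence of non-decreasing maps $\theta_n:\{0,\dots,\tau_n\}\to[0,1]$ with $\theta_n(0)=0$ and $\theta_n(\tau_n)=1$, whose largest increment tends to $0$. Given a clock, set
\[
\iota_n(t)=\max\{i:\theta_n(i)\le t\},\qquad
\ph_j^n(a,b)=\ph_j^n[\iota_n(a),\iota_n(b)],\qquad
\nu_n=\frac1{N_n}\sum_{i\le\tau_n,\ x_i=-1}\delta_{\theta_n(i-1)}.
\]
In this subsection we use the \emph{height clock} $\theta_n(i)=\h_n(i)/\h_n$. It is a clock because $\h_n\to\infty$ (Lemma \ref{lem:det}).

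\begin{mdframed}
\begin{description}
\item[\LimP] For every $j\ge2$, $\ph^n_j(a,b)$ converges for almost every $(a,b)$ with $0<a<b<1$.
\item[\LimN] $\nu_n$ converges weakly to a measure without atoms.
\end{description}
\end{mdframed}

\begin{theorem}\label{thm:iff}
The following assertions hold.
\begin{enumerate}
\item[(1)] $\T_n/\h_n$ converges in distribution for the GH topology if and only if \Tight{} and \LimP{} hold.
\item[(2)] $\T_n/\h_n$ converges in distribution for the GHP topology, to a tree in which all spheres centred at the root have zero mass, if and only if \Tight, \LimP{} and \LimN{} hold.
\end{enumerate}
\end{theorem}

The threshold $\sqrt n$ appears without any regularity assumption on the words.

\begin{corollary}\label{cor:sqrt}
If $\liminf\h_n/\sqrt n>0$, then \Tight{} holds. The sequence $(\T_n/\sqrt n)$ is GHP-tight if and only if $\h_n=O(\sqrt n)$. If $\h_n/\sqrt n\to\infty$, then the GHP distance between $\T_n/\h_n$ and the segment $([0,1],\nu_n)$ rooted at $0$ tends to $0$ in probability.
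\end{corollary}

The last assertion extends the convergences to a segment in \cite[Theorems 2.2 and 5.2]{BBKKb}.

\subsection{Arbitrary words: the possible limits}

\begin{definition}\label{def:profile}
Let $O\subset(0,1)$ be open. Let $\Lambda$ be a Radon measure on $O$, and let $(M_s)_{s\ge2}$ be integer-valued Radon measures on $O$. Assume that $\overline\Lambda:=\Lambda+\sum_sM_s/\binom s2$ is Radon on $O$, and that every atom of $M_s$ is an atom of $M_{s+1}$. For $0<a<b<1$ and $j\ge2$, set (with $0^0=1$)
\begin{equation}\label{eq:profile}
\ph_j(a,b)=e^{-\binom j2\Lambda((a,b])}\prod_{s\ge2}\Big(1-\tbinom j2\big/\tbinom s2\Big)_+^{M_s((a,b])}\qquad\text{if }[a,b]\subset O,
\end{equation}
and $\ph_j(a,b)=0$ otherwise. We call $\ph=(\ph_j)_{j\ge2}$ a \emph{coalescence profile}.

A triple $(\gamma,\nu,\ph)$ is \emph{admissible} if $\gamma$ is a continuous non-decreasing map from $[0,1]$ onto $[0,1]$, $\nu$ is an atomless probability measure on $[0,1]$, and $\ph$ is a coalescence profile such that
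\begin{equation}\label{eq:nondeg}
\ph_2(a,b)<1\quad\text{whenever }0<a<b<1\text{ and }\gamma(a)<\gamma(b).
\end{equation}
\end{definition}

Informally, particles are born at times of law $\nu$ and travel towards time $0$, and time $t$ sits at height $\gamma(t)$. Pairs of clusters merge at rate $\Lambda$. An atom of $M_s$ is a bottleneck which at most $s-1$ clusters can cross. Outside $O$ all clusters merge.

\begin{theorem}\label{thm:all}
With every admissible triple is associated a random compact rooted measured real tree $\T(\gamma,\nu,\ph)$, in such a way that the following assertions hold.
\begin{enumerate}
\item[(1)] Let $(\gamma,\nu,\ph)$ be admissible. Assume that, for some clock,
\begin{equation}\label{eq:data}
\max_i\Big|\frac{\h_n(i)}{\h_n}-\gamma(\theta_n(i))\Big|\to0\qquad\text{and}\qquad\ph_j^n\to\ph_j\ \text{ a.e. for every }j\ge2.
\end{equation}
Then $\T_n/\h_n\to\T(\gamma,\nu,\ph)$ in distribution for the GH topology. If also $\nu_n\to\nu$ weakly, the convergence holds for the GHP topology.
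\item[(2)] For every admissible triple, some words and some clock satisfy \eqref{eq:data} and $\nu_n\to\nu$.
\item[(3)] Assume that, for some $a_n>0$, $\T_n/a_n$ converges in distribution for the GHP topology to a space which is not almost surely a point. Then $\h_n/a_n\to c\in(0,\infty)$, and the limit has the law of $c\cdot\T(\gamma,\nu,\ph)$ for an admissible triple.
\end{enumerate}
\end{theorem}

\begin{remark}
The word ``atoms'' cannot simply be removed from Theorem \ref{thm:iff}(2). Let the walk climb to $m$ and oscillate $m^2$ times between $m$ and $m+1$. Then let it climb to $m^3$, either directly or after a descent to $1$. Both choices satisfy \Tight, and in the height clock both give $\ph_j^n(a,b)\to e^{-j(j-1)(b-a)}$ and $\nu_n\to\delta_1$. Yet two uniform vertices are at distance $o(m)$ only in the second case. Limits with a sphere of positive mass are covered by Theorems \ref{thm:tight} and \ref{thm:all}, but we do not give a necessary and sufficient condition for GHP convergence to them.
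\end{remark}

\section{Lineages in uniform attachment trees with freezing}\label{sec:discrete}

\begin{table}[htbp]
\caption{Notation introduced in Section \ref{sec:discrete}.}
\centering
\begin{tabular}{ll}
\toprule
$\F_i$ & forest with $S_i$ trees in the growth-coalescent construction\\
$\birth(v)$, $\Ht_i(v)$ & birth time of the vertex $v$, and its height in $\F_i$\\
$\G_n$ & genealogical tree, whose level $i$ consists of the trees of $\F_i$\\
$Z[i,k]$ & number of nodes of level $i$ with a descendant at level $k$\\
$Z_n(a,b)$ & $=Z[\iota_n(a),\iota_n(b)]$\\
$Q$, $E_j$ & generator of Kingman's coalescent, and its spectral projectors\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The growth-coalescent construction}

Let $\F_{\tau_n}$ be the empty forest. For $i=\tau_n,\dots,1$, build $\F_{i-1}$ from $\F_i$ as follows.
\begin{itemize}
\item If $i$ is a down-step, add a one-vertex tree labelled $i$. This vertex $v$ has \emph{birth time} $\birth(v)=i-1$.
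\item If $i$ is an up-step, pick a uniform ordered pair of distinct trees of $\F_i$, join their roots by an edge, and keep the root of the first tree as the root.
\end{itemize}

\begin{theorem}[{\cite[Theorems 8 and 3]{BBKKa}}]\label{thm:known}
The only tree of $\F_0$ has the law of $\T_n$. Moreover, for every $\e\in(0,1)$, the height of $\T_n$ lies in $[(1-\e)\h_n,(e+\e)\h_n]$ with probability tending to $1$.
\end{theorem}

From now on $\T_n$ is the tree of $\F_0$. For $i\le\birth(v)$, let $\Ht_i(v)$ be the distance from $v$ to the root of its tree in $\F_i$. At an up-step $l$, this distance increases by one exactly when the tree of $v$ is picked second, which has conditional probability $1/S_l$. Hence, for $i\le k\le\birth(v)$ and given $\F_{\tau_n},\dots,\F_k$,
\begin{equation}\label{eq:bern}
\Ht_i(v)-\Ht_k(v)\text{ is a sum of independent Bernoulli variables, with mean }\h_n(k)-\h_n(i).
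\end{equation}

The \emph{genealogical tree} $\G_n$ has one \emph{node} $(i,T)$ at \emph{level} $i$ for each tree $T$ of $\F_i$, where $0\le i<\tau_n$. The parent of $(i,T)$ is the node $(i-1,T')$ with $T\subset T'$. The leaves of $\G_n$ are the nodes $(\birth(v),\{v\})$, and we identify them with the vertices of $\T_n$. For $i\le k<\tau_n$, let $Z[i,k]$ be the number of nodes of level $i$ having a descendant at level $k$. Given a clock, put $Z_n(a,b)=Z[\iota_n(a),\iota_n(b)]$ for $0\le a<b<1$.

\subsection{Laws of the lineages}

Let $J$ be a finite set. Let $Q$ be the matrix indexed by the partitions of $J$ such that $Q(\pi,\pi')=1$ if $\pi'$ is obtained by merging two blocks of $\pi$, $Q(\pi,\pi)=-\binom{\#\pi}2$, and all other entries vanish. It is block triangular, with distinct scalar diagonal blocks. Hence it is diagonalisable:
\[
Q=-\sum_{j=1}^{\#J}\tbinom j2E_j ,
\]
where the spectral projectors satisfy $E_j(\pi,\cdot)=0$ if $\#\pi<j$. The matrix $E_1=\lim_{s\to\infty}e^{sQ}$ sends every partition to the one-block partition. We set $\ph_1^n=\ph_1=1$ and, for integers $z\ge1$ and $j\ge2$,
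\[
e_j(z)=\prod_{r=0}^{j-1}\frac{z-r}{z+r}.
\]
The function $e_j$ is non-decreasing, vanishes for $z<j$ and tends to $1$. Also $e_j(j)=1/\binom{2j-1}j\ge4^{-j}$.

\begin{lemma}\label{lem:lineages}
Let $i\le k<\tau_n$, and condition on $\F_{\tau_n},\dots,\F_k$. Let $A$ be a non-empty set of nodes of level $k$, and let $Z_A$ be the number of their ancestors at level $i$.
\begin{enumerate}
\item[(i)] $\E\,Z[i,k]\le1+2/L_n[i,k]$.
\item[(ii)] $\E\,e_j(Z_A)=e_j(\#A)\,\ph^n_j[i,k]$. In particular, if $\#A=j$, then $\P(Z_A=j)=\ph_j^n[i,k]$.
\item[(iii)] $\P(Z_A<Z[i,k]\le z)\le z(z+1)/(\#A+1)$ for every $z\ge1$.
\item[(iv)] Let $(W_r)_{r\in J}$ be nodes of level $k$, and let $\Pi_l$ be the partition of $J$ according to their ancestors at level $l$. Then $\Pi_i$ has law $\sum_j\ph_j^n[i,k]E_j(\Pi_k,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At step $l$ at most one pair of nodes merges, and each pair does so with probability $\lambda_l$.

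For (i), let $y_l=\E Z[l,k]-1$. By Jensen's inequality, $y_l-y_{l-1}=\lambda_l\E\binom{Z[l,k]}2\ge\lambda_ly_l^2/2$. We may assume that $y_i>0$. Then $1/y_{l-1}-1/y_l\ge\lambda_l/2$ for $i<l\le k$, and we sum over $l$.

Next we note that
\begin{equation}\label{eq:pos}
\prod_{l=i+1}^k\Big(1-\tbinom j2\lambda_l\Big)=\ph_j^n[i,k]\qquad\text{if }j\le S_k.
\end{equation}
Indeed, if a factor is negative then $S_l<j$ for some $l\in(i,k]$. A later up-step $l'\le k$ then has $S_{l'}=j$, and both sides vanish.

For $z\ge j$ we have $e_j(z-1)/e_j(z)=\frac{(z-j)(z+j-1)}{z(z-1)}=1-\binom j2/\binom z2$. So $\binom z2(e_j(z)-e_j(z-1))=\binom j2e_j(z)$ for all $z\ge2$. Therefore step $l$ multiplies the expectation in (ii) by $1-\binom j2\lambda_l$. If $\#A\ge j$ we conclude by \eqref{eq:pos}, and otherwise both sides vanish.

Since $e_2(z)=1-2/(z+1)$, (ii) gives $\E[e_2(Z[i,k])-e_2(Z_A)]\le2/(\#A+1)$. The variable in this expectation is non-negative, and it is at least $2/(z(z+1))$ on the event in (iii). This proves (iii).

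Finally, $\Pi_{l-1}$ is obtained from $\Pi_l$ by the matrix $I+\lambda_lQ=\sum_j(1-\binom j2\lambda_l)E_j$. In the row $\Pi_k$ of the product of these matrices, only the indices $j\le\#\Pi_k\le S_k$ contribute. So (iv) follows from \eqref{eq:pos}.
\end{proof}

\section{Distances and coalescence profiles}\label{sec:distances}

\subsection{Deterministic estimates}

We shall often use the bounds
\begin{equation}\label{eq:phiL}
1-\tbinom j2L_n[i,k]\le\ph_j^n[i,k]\le e^{-L_n[i,k]}.
\end{equation}

\begin{lemma}\label{lem:det}
We have $\h_n\to\infty$ and, for $i<k\le\tau_n$,
\begin{equation}\label{eq:CS}
2\big(\h_n(k)-\h_n(i)\big)^2\le L_n[i,k]\cdot\#\{\text{up-steps in }(i,k]\}.
\end{equation}
Moreover, \Tight{} implies $\ln n=o(\h_n)$.
\end{lemma}

\begin{proof}
There are at least $n/2$ up-steps, and the $r$-th one leads to a value at most $r+1$. Hence $\h_n\to\infty$. Inequality \eqref{eq:CS} is the Cauchy--Schwarz inequality, since $\lambda_l\ge2/S_l^2$ at up-steps.

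Suppose that $\h_n\le C\ln n$ along a subsequence. Let $k$ be a time at which $S$ is maximal. Then $\h_n\ge n/(2S_k)$, so $S_k\ge n^{3/4}$ for large $n$. Let $i$ be the last time before $k$ with $S_i=\lfloor\sqrt n\rfloor$. Every value in $(S_i,S_k]$ is reached by an up-step in $(i,k]$, so $\h_n(k)-\h_n(i)\ge\frac15\ln n\ge\h_n/(5C)$ for large $n$. On the other hand $L_n[i,k]\le2\h_n/\lfloor\sqrt n\rfloor\to0$. So \Tight{} fails.
\end{proof}

Consider a coalescence profile, given by $(O,\Lambda,(M_s))$. Call $t\in(0,1)$ \emph{regular} if it is neither an atom of $\overline\Lambda$ nor an endpoint of a connected component of $O$. All but countably many points are regular. The following facts come directly from the definition.
\begin{itemize}
\item[--] $\ph_j(a,c)=\ph_j(a,b)\ph_j(b,c)$, so $\ph_j(a,b)$ decreases as the interval grows.
\item[--] If $[a,b]\subset O$, then $1-\ph_j(a,b)\le\binom j2\overline\Lambda((a,b])$.
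\item[--] If $a<b$ are regular and $[a,b]\not\subset O$, then $(a,b)\not\subset O$.
\end{itemize}
Consequently $\ph_j$ is continuous at every pair of regular points. In particular, two profiles which agree almost everywhere agree at all pairs of points which are regular for both.

\begin{lemma}\label{lem:compact}
Fix a clock. Every subsequence has a further subsequence along which, for some coalescence profile $\ph$:
\begin{enumerate}
\item[(a)] $\ph_j^n(a,b)\to\ph_j(a,b)$ for all $j\ge2$ and all regular $a<b$;
\item[(b)] $S^n_{i_n}\to\infty$ whenever $\theta_n(i_n)$ converges to a regular point of $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_s^n$ be the sum of the $\delta_{\theta_n(i)}$ over the up-steps with $S_i=s$, and let $\Lambda_n=\sum_sM_s^n/\binom s2$. Thus $\Lambda_n((a,b])=L_n[\iota_n(a),\iota_n(b)]$. Extract a subsequence along which $\Lambda_n(I)$ converges in $[0,\infty]$ for every open interval $I\subset(0,1)$ with rational endpoints. Let $O$ be the union of the intervals with a finite limit. The measures $\Lambda_n$ are bounded on compact subsets of $O$. After a further extraction, $\Lambda_n\to\overline\Lambda$ and $M_s^n\to M_s$ vaguely on $O$, for all $s$. Each $M_s$ is integer-valued, and $\Lambda:=\overline\Lambda-\sum_sM_s/\binom s2$ is non-negative.

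Let $u$ be an atom of $M_s$. There are up-steps $i_n$ with $S_{i_n}=s$ and $\theta_n(i_n)\to u$. Let $i_n'$ be the first time after $i_n$ at which the walk equals $s+1$ or $0$. Take $\eta>0$ with $[u-\eta,u+\eta]\subset O$, and suppose that $\theta_n(i'_n)>u+\eta$ infinitely often. The increments of the clock tend to $0$, so the walk then makes unboundedly many consecutive steps within $\{1,\dots,s\}$ while the clock is in $[u-\eta,u+\eta]$. Unboundedly many of them are up-steps, which contradicts the boundedness of $\Lambda_n([u-\eta,u+\eta])$. Hence $\theta_n(i_n')\to u<1$. So $i'_n$ is eventually an up-step to $s+1$, and $u$ is an atom of $M_{s+1}$. We have thus defined a coalescence profile $\ph$.

Let $a<b$ be regular. If $(a,b)\not\subset O$, then $\Lambda_n((a,b))\to\infty$, and (a) follows from \eqref{eq:phiL}. Otherwise $[a,b]\subset O$. Then $\Lambda_n((a,b])\to\overline\Lambda((a,b])$, and for each $s$ we have $M^n_s((a,b])=M_s((a,b])$ eventually. Fix $R\ge2j$. The factors of $\ph_j^n(a,b)$ with $S_l\le R$ eventually give the terms $s\le R$ of \eqref{eq:profile}. The logarithm of the product of the other factors is
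\[
-\tbinom j2\big(1+O(j^2/R^2)\big)\sum_{s>R}M_s^n((a,b])\big/\tbinom s2 .
\]
The last sum tends to $\Lambda((a,b])$ when $n\to\infty$ and then $R\to\infty$. This proves (a).

Finally, suppose that $\theta_n(i_n)\to t\in O$ and that $S_{i_n}\le s$ infinitely often. Since $t<1$, one of the next $s$ steps is then an up-step to a value at most $s+1$. Hence $\overline\Lambda(\{t\})>0$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:nondeg}
Assume \eqref{eq:data}, with $\gamma$ continuous and non-decreasing and $\ph$ a coalescence profile. Then \Tight{} is equivalent to \eqref{eq:nondeg}.
\end{lemma}

\begin{proof}
Assume \Tight{} and let $\gamma(a)<\gamma(b)$. Choose $a<a'<b'<b$ with $\gamma(a')<\gamma(b')$ and $\ph_2^n(a',b')\to\ph_2(a',b')$. By \eqref{eq:phiL}, $\ph_2(a,b)\le\ph_2(a',b')<1$.

If \Tight{} fails, there are $\e>0$ and a subsequence with $\h_n(k_n)-\h_n(i_n)\ge\e\h_n$, $L_n[i_n,k_n]\to0$, $\theta_n(i_n)\to s$ and $\theta_n(k_n)\to t$. Then $\gamma(s)<\gamma(t)$. Choose $s<a<b<t$ with $\gamma(a)<\gamma(b)$ and $\ph_2^n(a,b)\to\ph_2(a,b)$. By \eqref{eq:phiL}, $\ph_2(a,b)=1$.
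\end{proof}

\subsection{A distance on the genealogical tree}

Consider two nodes of $\G_n$, of levels $i$ and $k$, whose last common ancestor has level $c$. We put them at distance
\[
D=\h_n(i)+\h_n(k)-2\h_n(c).
\]
This is a tree pseudo-distance, and nodes at distance $0$ are identified when $\G_n$ is viewed as a metric space. We root $\G_n$ at level $0$ and give it the uniform probability measure on its leaves. The space $\G_n/\h_n$ has height exactly $1$. In the height clock, $\nu_n$ is the image of its measure by the distance to the root.

\begin{proposition}\label{prop:TG}
Under \Tight, $d_{\rm GHP}(\T_n/\h_n,\G_n/\h_n)\to0$ in probability.
\end{proposition}

\begin{proof}
Let $\Delta_n$ be the maximum of $|\Ht_i(v)-\h_n(\birth(v))+\h_n(i)|$ over all vertices $v$ and all $i\le\birth(v)$. By \eqref{eq:bern}, Bernstein's inequality and Lemma \ref{lem:det}, for $\e\in(0,1)$,
\[
\P(\Delta_n>\e\h_n)\le2(2n+1)^2e^{-\e^2\h_n/3}\to0.
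\]
If the leaves $u,v$ have their last common ancestor at level $c$, their distance in $\T_n$ is $\Ht_c(u)+\Ht_c(v)$. This differs from $D(u,v)$ by at most $2\Delta_n$. Let each node $(i,T)$ correspond to the root $v$ of $T$. Since $\Ht_i(v)=0$, the node is within $D$-distance $\Delta_n$ of the leaf $v$. So this correspondence has distortion at most $4\Delta_n$. It matches the roots and it matches each leaf with its vertex, which gives the result.
\end{proof}

\begin{lemma}\label{lem:compare}
Consider two words with their height clocks, the second one being marked by a tilde. Assume that $1/\h$, $1/\wt\h$ and $d_{\rm GH}(\G/\h,\wt\G/\wt\h)$ are all smaller than $\delta$. If $0<a<b<1$ and $a+4\delta\le a'<b'\le b-4\delta$, then $Z(a,b)\le\wt Z(a',b')$.
\end{lemma}

\begin{proof}
Take $Z(a,b)$ nodes of level $\iota(b)$ with distinct ancestors at level $\iota(a)$. In $\G/\h$ their heights exceed $b-\delta$, and their pairwise last common ancestors have height at most $a$. In a tree with root $\rho$, the last common ancestor of $u$ and $v$ has height $\frac12(d(\rho,u)+d(\rho,v)-d(u,v))$. Use a correspondence of distortion at most $2\delta$ which matches the roots. The corresponding nodes of $\wt\G/\wt\h$ have heights larger than $b-3\delta>b'$. Their pairwise last common ancestors have height at most $a+3\delta\le a'-\delta$, and so lie below level $\wt\iota(a')$.
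\end{proof}

\section{Scaling limits: arbitrary words}\label{sec:general}

\subsection{The limiting coalescent}\label{sec:coal}

In this subsection we assume \eqref{eq:data}, with $\gamma$ continuous, and the conclusions (a) and (b) of Lemma \ref{lem:compact}. For regular $a<b$, set
\[
P(a,b)=\sum_{j\ge1}\ph_j(a,b)E_j .
\]
This matrix is stochastic. Indeed it equals $E_1$ if $[a,b]\not\subset O$, and otherwise its rows are limits of probability vectors by (a), (b) and Lemma \ref{lem:lineages}(iv).

Let $t_1,\dots,t_p$ be regular points, not necessarily distinct. The \emph{$\ph$-coalescent} with these birth times is the following Markov process, indexed by decreasing regular times. At time $t_r$ the singleton $\{r\}$ is added to the current partition. From time $b$ to time $a<b$, in the absence of births, the partition evolves according to $P(a,b)$.

\begin{lemma}\label{lem:fdd}
For $1\le r\le p$, let $i_r^n$ be deterministic levels with $\theta_n(i^n_r)\to t_r$. Let $W_r^n$ be either an independently sampled uniform node of level $i_r^n$, or the leaf of this level, no leaf being used twice. Let $W_0^n$ be the root and $t_0=0$. Then, in distribution,
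\[
\big(D(W^n_r,W^n_s)/\h_n\big)_{0\le r<s\le p}\longrightarrow\big(\gamma(t_r)+\gamma(t_s)-2\gamma(C_{r,s})\big)_{0\le r<s\le p},
\]
where $C_{r,s}$ is the time at which $r$ and $s$ merge in the $\ph$-coalescent, and $C_{r,s}=0$ if $r=0$ or if they never merge.
\end{lemma}

\begin{proof}
For a regular $a\notin\{t_1,\dots,t_p\}$ and $n$ large, let $\Pi^n(a)$ be the partition of $\{r:t_r>a\}$ according to the ancestors of the $W_r^n$ at level $\iota_n(a)$. Let $c$ be the level of the last common ancestor of $W_r^n$ and $W_s^n$. The partitions along a finite grid determine $\theta_n(c)$ up to the mesh of the grid plus $o(1)$. By \eqref{eq:data} and the continuity of $\gamma$, it is enough to prove that these partitions converge jointly to those of the $\ph$-coalescent.

Refining the grid, we only need the conditional law of $\Pi^n(a)$ given everything down to level $\iota_n(b)$, when $(a,b)$ contains at most one of the values $t_r$. If it contains none, we apply Lemma \ref{lem:lineages}(iv) and (a). Otherwise call this value $t$, and take regular points $a<a'<t<b'<b$.

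\emph{First case: $t\in O$.} A leaf is not an ancestor of any other node. By (b), a uniform node $W^n_r$ with $t_r=t$ differs, with probability $1-o(1)$, from the other nodes followed at its level. Two of the lineages merge between the levels $\iota_n(b')$ and $\iota_n(a')$ with probability at most $\binom p2L_n[\iota_n(a'),\iota_n(b')]$. So, by \eqref{eq:phiL}, outside an event of probability at most $-\binom p2\ln\ph_2(a',b')+o(1)$, the partition $\Pi^n(a')$ is $\Pi^n(b')$ with the singletons $\{r\}$, $t_r=t$, added. The transitions from $b$ to $b'$ and from $a'$ to $a$ converge to $P(b',b)$ and $P(a,a')$. As $a'\uparrow t$ and $b'\downarrow t$, we have $\ph_2(a',b')\to1$, $P(b',b)\to P(t,b)$ and $P(a,a')\to P(a,t)$. This is the required limit.

\emph{Second case: $t\notin O$.} Since $t$ is regular, $(a,a')\not\subset O$ for $a'$ close to $t$. Then $\ph_2^n(a,a')\to0$, so $\Pi^n(a)$ has a single block with probability $1-o(1)$. This agrees with $P(a,t)=E_1$.
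\end{proof}

\subsection{Gromov--Hausdorff--Prokhorov convergence}\label{sec:GHP}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Assume first that $\nu_n\to\nu$. We show that every subsequence has a further subsequence which converges to a law depending only on $(\gamma,\nu,\ph)$. This law defines $\T(\gamma,\nu,\ph)$; by part (2), proved independently below, it is thus defined for every admissible triple.

We may assume the conclusions of Lemma \ref{lem:compact}, for a profile which equals $\ph$ almost everywhere. By Lemma \ref{lem:nondeg}, \Tight{} holds. By Proposition \ref{prop:TG} we may replace $\T_n/\h_n$ by $X_n=\G_n/\h_n$.

\emph{Step 1: a finite subspace.} Fix $\e>0$. Choose regular points $t_0<\dots<t_m$ such that
\[
\gamma(t_0)\le\e,\qquad\gamma(t_m)\ge1-\e,\qquad0<\gamma(t_l)-\gamma(t_{l-1})\le\e\quad(1\le l\le m),
\]
and put $t_{m+1}=1$. Sample independently $k$ uniform leaves, and $k$ uniform nodes of each level $\iota_n(t_l)$, $1\le l\le m$. Let $X_{n,k}\subset X_n$ consist of these nodes and the root, and give it the empirical measure of the $k$ leaves.

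The levels of the sampled leaves are independent of the mergers, and their clock values are i.i.d.\ with law $\nu_n$. By Skorokhod's representation theorem we may assume that these values converge almost surely. Since $\nu$ has no atoms, their limits are almost surely distinct and regular. Applying Lemma \ref{lem:fdd} conditionally on these levels, we see that $X_{n,k}$ converges in distribution as $n\to\infty$.

\emph{Step 2: the subspace is close to $X_n$.} Split $X_n$ into cells. One cell consists of the levels smaller than $\iota_n(t_1)$. For $1\le l\le m$, the nodes with level in $[\iota_n(t_l),\iota_n(t_{l+1}))$ are grouped according to their ancestor at level $\iota_n(t_{l-1})$, which gives $Z_n(t_{l-1},t_l)$ cells. For large $n$ each cell has diameter at most $5\e$. By \Tight{} and Lemma \ref{lem:lineages}(i), the total number $K_n$ of cells has bounded expectation.

Fix $p$. Among $k$ uniform draws from a set of size $S$, at least $\min(p,S)$ are distinct with a probability which tends to $1$ as $k\to\infty$, uniformly in $S$. So, at each level $\iota_n(t_l)$, we sample either the whole level or at least $p$ nodes, with high probability. Apply Lemma \ref{lem:lineages}(iii), taking $z$ large, then $p$ large, then $k$ large. We get
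\[
\lim_{k\to\infty}\limsup_{n\to\infty}\P(\text{some cell does not meet }X_{n,k})=0.
\]
Given $X_n$, the expected $\ell^1$ distance between the masses of the cells and their empirical masses is at most $\sqrt{K_n/k}$. Therefore
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\P\big(d_{\rm GHP}(X_n,X_{n,k})>12\e\big)=0.
\]

\emph{Step 3: conclusion.} By Lemma \ref{lem:approx}, $X_n$ converges in distribution. The limit is a real tree, since the edges of $\T_n/\h_n$ have vanishing length. Given two sequences of words with the same triple, we can choose all the grids regular for both, and the birth times are almost surely regular for both. The limits in Step 1 are then the same, and so are the limits of $X_n$.

Without the assumption on $\nu_n$, the same proof with no sampled leaves and no measures gives the GH convergence.
\end{proof}

\subsection{The tightness criterion}\label{sec:tight}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
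Assume \Tight, and use the clock
\[
\theta_n(i)=\frac{\h_n(i)}{2\h_n}+\frac{\#\{\text{down-steps }l\le i\}}{2N_n}.
\]
Then $\h_n(i)/\h_n$ is a non-decreasing $2$-Lipschitz function of $\theta_n(i)$, and $\nu_n(I)\le2|I|+1/N_n$ for every interval $I$. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem:compact}, every subsequence has a further subsequence along which \eqref{eq:data} holds and $\nu_n$ converges to an atomless measure $\nu$. The triple $(\gamma,\nu,\ph)$ is admissible by Lemma \ref{lem:nondeg}. Along this subsequence $\T_n/\h_n\to\T(\gamma,\nu,\ph)$. Tightness follows from Prokhorov's theorem.

If \Tight{} fails, there are $\e>0$ and a subsequence with $\h_n(k_n)-\h_n(i_n)\ge\e\h_n$ and $L_n[i_n,k_n]\to0$. Decreasing $k_n$, we may assume that it is an up-step. Then $\lambda_{k_n}\to0$, so $S_{k_n}\to\infty$. Fix $p$, and take the roots $v_1,\dots,v_p$ of $p$ trees of $\F_{k_n}$. With probability $1-o(1)$ they lie in distinct trees of $\F_{i_n}$. By \eqref{eq:bern} and Chebyshev's inequality, $\Ht_{i_n}(v_r)\ge\e\h_n/2$ for all $r$ with probability $1-o(1)$. So $\T_n/\h_n$ contains, with probability $1-o(1)$, $p$ points at mutual distances at least $\e$. As $p$ is arbitrary, the sequence is not tight.
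\end{proof}

\begin{lemma}\label{lem:scale}
Assume that $\T_n/a_n$ converges in distribution for the unrooted GH topology to a space which is not almost surely a point. Then $\h_n/a_n$ is bounded away from $0$ and $\infty$, and \Tight{} holds.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}, $\diam(\T_n)\in[\h_n/2,6\h_n]$ with probability $1-o(1)$. This gives the first claim. Hence $(\T_n/\h_n)$ is tight, and Theorem \ref{thm:tight} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sqrt}]
By \eqref{eq:CS}, $\h_n(k)-\h_n(i)\ge\e\h_n$ implies $L_n[i,k]\ge2\e^2\h_n^2/n$. This proves the first assertion. For the second one, consider a subsequence with $\h_n/\sqrt n\to c\in[0,\infty]$. By Theorem \ref{thm:known}, $\T_n/\sqrt n$ converges to a point if $c=0$, and is not tight if $c=\infty$. In the remaining case it is tight by Theorem \ref{thm:tight}.

For the last assertion use the height clock, fix $m$, and consider the event
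\begin{equation}\label{eq:thin}
\big\{Z_n\big(\tfrac{l-1}m,\tfrac lm\big)=1\text{ for all }1\le l<m\big\}.
\end{equation}
On this event, the last common ancestor of two nodes of $\G_n/\h_n$ is within $2/m+o(1)$ of the lower one. So the distance to the root, as a map to $[0,1]$, has distortion at most $4/m+o(1)$. Its image is $o(1)$-dense and it sends the mass measure to $\nu_n$. If $\h_n^2/n\to\infty$, the event \eqref{eq:thin} has probability $1-o(1)$ by Lemma \ref{lem:lineages}(i). We conclude by Proposition \ref{prop:TG}.
\end{proof}

\subsection{The convergence criterion}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Assume \Tight{} and \LimP. By Lemma \ref{lem:compact}, the limit of $\ph^n$ agrees almost everywhere with a coalescence profile. So \eqref{eq:data} holds with $\gamma(t)=t$, and \eqref{eq:nondeg} holds by Lemma \ref{lem:nondeg}. Theorem \ref{thm:all}(1) gives the sufficiency in (1) and (2).

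Conversely, assume that $\T_n/\h_n$ converges for the GH topology. Then \Tight{} holds, and $\G_n/\h_n$ has the same limit. Along a subsequence given by Lemma \ref{lem:compact}, Lemma \ref{lem:lineages}(ii) yields, for regular $a<b$,
\begin{equation}\label{eq:read}
\E\,e_j(Z_n(a,b))=e_j(S_{\iota_n(b)})\,\ph_j^n(a,b)\longrightarrow\ph_j(a,b).
\end{equation}
Indeed, either $b\in O$ and $S_{\iota_n(b)}\to\infty$, or $\ph_j(a,b)=0$.

Take two such subsequences, with profiles $\ph$ and $\wt\ph$. Their rescaled genealogical trees have the same limit law, so they can be coupled in such a way that their GH distance tends to $0$ in probability. By Lemma \ref{lem:compare} and \eqref{eq:read}, $\ph_j(a,b)\le\wt\ph_j(a',b')$ whenever $a<a'<b'<b$ are regular for both profiles. By continuity and symmetry, $\ph=\wt\ph$ almost everywhere. Thus every subsequence has a further subsequence along which $\ph^n\to\ph$ almost everywhere. By monotonicity, $\ph_j^n$ converges at every continuity point of $\ph_j$. This is \LimP.

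If the convergence holds for the GHP topology, then $\nu_n$ converges to the image of the limiting mass measure by the distance to the root. This gives the necessity of \LimN{} in (2).
\end{proof}

\subsection{The set of limits}

\begin{proof}[Proof of Theorem \ref{thm:all}(3)]
By Lemma \ref{lem:scale}, \Tight{} holds. By Proposition \ref{prop:TG}, the height of $\T_n/\h_n$ tends to $1$ in probability. The height of $\T_n/a_n$ converges in distribution, so $\h_n/a_n\to c\in(0,\infty)$. The proof of Theorem \ref{thm:tight} gives a subsequence along which $\T_n/\h_n$ converges to some $\T(\gamma,\nu,\ph)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
Fix a grid $0=t_0<\dots<t_m=1$ whose interior points are regular, and put $I_l=(t_{l-1},t_l]$. Let $r$ be a large integer and $R=r^4$. An \emph{oscillation at $s$} is the path $s\to s+1\to s$. The walk first climbs from $1$ to $R$, and then runs through $m$ blocks. Block $l$ consists of three pieces, each going from $R$ to $R$.
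\begin{itemize}
\item \emph{Height.} Make $\lfloor r^6(\gamma(t_l)-\gamma(t_{l-1}))\rfloor$ oscillations at $R$.
\item \emph{Mass.} Climb by $\lfloor r^7\nu(I_l)\rfloor$ and descend back to $R$.
\item \emph{Coalescence.} If $[t_{l-1},t_l]\not\subset O$, descend to $1$ and climb back to $R$. Otherwise descend to $r$ and make $\lfloor\binom{r+1}2\Lambda(I_l)\rfloor$ oscillations at $r$. Next, if $s_0=\inf\{s:M_s(I_l)\ge1\}$ is at most $r$, descend to $s_0-1$ and return to $r$, making exactly $M_s(I_l)$ up-steps to each value $s\in[s_0,r]$. This is possible because all these numbers are positive, by the condition on atoms in Definition \ref{def:profile}. Finally climb to $R$.
\end{itemize}
Count the initial climb in the first block and the final descent to $0$ in the last block. Let the clock go linearly from $t_{l-1}$ to $t_l$ during block $l$.

Let $r\to\infty$, the grid being fixed. The first piece adds $r^2(\gamma(t_l)-\gamma(t_{l-1}))+o(r^2)$ to $\h_n$. The other two add $O(r)$, because $\sum_{s\le r}M_s(I_l)/s\le r\sum_sM_s(I_l)/s^2$. The second piece has $r^7\nu(I_l)+O(1)$ down-steps, and the other two have $O(r^6)$. The first two pieces and the climb from $r$ to $R$ add $O(1/r)$ to $L_n$. The rest of the third piece gives $\ph^n_j(t_{l-1},t_l)\to\ph_j(t_{l-1},t_l)$ for $1<l<m$.

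Hence the rescaled heights, the masses and the products $\ph_j^n$ converge to the required values along the grid. Take nested grids with dense union, and let $r$ grow fast enough with the grid. Monotonicity, together with the continuity of $\gamma$, of $t\mapsto\nu([0,t])$ and of $\ph_j$ at regular pairs, gives \eqref{eq:data} and $\nu_n\to\nu$.
\end{proof}

\section{Scaling limits: critical regime}\label{sec:critical}

In this section we write
\[
g=1/f,\qquad g_n(t)=\frac{\sqrt n}{S^n_{\lfloor nt\rfloor}},\qquad G(t)=\frac12\int_0^tg,\qquad\gamma=G/G(1).
\]
Since $g>0$, the map $\gamma$ is an increasing homeomorphism of $[0,1]$.

\subsection{Sufficiency of the integral conditions}

\begin{lemma}\label{lem:translate}
The conditions \LimA{} and \LimB{} hold together if and only if
\begin{align}
\h_n(\lfloor nt\rfloor)/\sqrt n&\to G(t)&&\text{for all }t\in[0,1],\label{eq:A}\\
\ph_j^n[\lfloor na\rfloor,\lfloor nb\rfloor]&\to\exp\Big(-\tbinom j2\int_a^bg^2\Big)&&\text{for all }0<a<b<1\text{ and }j\ge2.\label{eq:B}
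\end{align}
In this case
\begin{equation}\label{eq:min}
\min_{na\le i\le nb}S_i^n\to\infty\qquad\text{for all }0<a<b<1.
\end{equation}
\end{lemma}

\begin{proof}
Each of \LimB{} and \eqref{eq:B} implies \eqref{eq:min}. Indeed, suppose that $S_{i_n}\le s$ and $i_n/n\to t\in(0,1)$ along a subsequence. One of the next $s$ steps is an up-step to a value at most $s+1$. So, for $a<t<b$ and large $n$, we have $\int_a^bg_n^2\ge s^{-2}$ and $\ph_2^n[\lfloor na\rfloor,\lfloor nb\rfloor]\le1-1/\binom{s+1}2$. This contradicts either condition when $b-a$ is small.

The following identities, for $i<k\le n$, are checked one step at a time:
\begin{align*}
L_n[i,k]&=\sum_{l=i+1}^k\frac1{S_{l-1}S_l}+\frac1{S_i}-\frac1{S_k},\\
2(\h_n(k)-\h_n(i))&=\sum_{l=i+1}^k\frac1{\max(S_{l-1},S_l)}+\sum_{s\le S_k}\frac1s-\sum_{s\le S_i}\frac1s.
\end{align*}
Under \eqref{eq:min}, the first one gives $-\ln\ph_j^n[\lfloor na\rfloor,\lfloor nb\rfloor]=(1+o(1))\binom j2\int_a^bg_n^2+o(1)$. So \LimB{} is equivalent to \eqref{eq:B}. We now assume both, and show that \LimA{} is equivalent to \eqref{eq:A}.

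Put $u_n(a,b)=2(\h_n(\lfloor nb\rfloor)-\h_n(\lfloor na\rfloor))/\sqrt n$. The harmonic sums in the second identity are $O(\ln n)$. Therefore
\begin{align}
u_n(a,b)&=(1+o(1))\int_a^bg_n+o(1)&&(0<a<b<1),\label{eq:inner}\\
\tfrac12\int_a^bg_n-o(1)\le u_n(a,b)&\le\int_a^bg_n+o(1)&&(0\le a<b\le1).\label{eq:outer}
\end{align}
If \LimA{} holds, we obtain \eqref{eq:A} by using \eqref{eq:inner} inside $(0,1)$ and \eqref{eq:outer} near $0$ and $1$.

Conversely, assume \eqref{eq:A}. By \eqref{eq:inner}, $\int_a^bg_n\to\int_a^bg$ for all $0<a<b<1$. By \LimB, the norms of $g_n$ in $\mathrm L^2([\e,1-\e])$ converge to that of $g$. Hence $g_n\to g$ in this space, first weakly and then strongly. By \eqref{eq:outer}, the integral of $g_n$ outside $[\e,1-\e]$ is at most $4(G(\e)+G(1)-G(1-\e))+o(1)$. This proves \LimA.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}: existence of words, and (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
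If $f$ is positive and Lipschitz, take $x_{i+1}=1$ exactly when $S_i<\sqrt nf(i/n)$. After a climb of $O(\sqrt n)$ steps, which contributes $O(\ln n/\sqrt n)$ to $\int g_n$, the walk stays within distance $2$ of $\sqrt nf(i/n)$. So $g_n\to g$ in $\mathrm L^1\cap\mathrm L^2_{\rm loc}$. A general $g$ is a limit of positive Lipschitz functions in this metrisable space, and a diagonal argument gives words satisfying (i).

Assume (i), and use the clock $\theta_n(i)=\min(i/n,1)$. Let $\ph$ be the profile with $O=(0,1)$, $\Lambda(dt)=g(t)^2dt$ and $M_s=0$. The triple $(\gamma,\Leb,\ph)$ is admissible. Lemma \ref{lem:translate} gives \eqref{eq:data}, the convergence \eqref{eq:A} being uniform by monotonicity.

We have $\max_iS_i=o(n)$. Otherwise, for some $\delta>0$ and along a subsequence, $g_n$ would be uniformly small on an interval of length $\delta$, whereas the integrals of $g$ over such intervals are bounded below. There are $(i+1-S_i)/2$ down-steps up to time $i$, so $\nu_n\to\Leb$. By Theorem \ref{thm:all}(1), (ii) holds with
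\[
\T(f):=G(1)\cdot\T(\gamma,\Leb,\ph).
\]
Clearly (ii) implies (iii).
\end{proof}

Here $P(a,b)=\exp(Q\int_a^bg^2)$. So, by Lemma \ref{lem:fdd}, independent samples from the mass measure of $\T(f)$ have heights $G(B_r)$ and mutual distances
\begin{equation}\label{eq:marg}
G(B_r)+G(B_s)-2G(C_{r,s}).
\end{equation}
The birth times $B_r$ are independent and uniform on $[0,1]$, and the $C_{r,s}$ are the merging times when each pair of clusters merges at rate $g(t)^2$. This is the coalescent of \cite[Section 6.2]{BBKKb}.

\subsection{Necessity of the integral conditions}

\begin{proof}[Proof of Theorem \ref{thm:critical}: (iii)$\Rightarrow$(i)]
We compare $(\mathbf x^n)$ with words $(\wt{\mathbf x}^n)$ which satisfy (i), and we use the height clock for both. By \eqref{eq:A}, $\wt\iota_n(a)/n\to\gamma^{-1}(a)$ for $0<a<1$. Let $\wt\nu$ and $\wt\Lambda$ be the images by $\gamma$ of $\Leb$ and of $g(t)^2dt$. Then $\wt\nu_n\to\wt\nu$. Moreover, by \eqref{eq:B} and \eqref{eq:min}, the conclusions of Lemma \ref{lem:compact} hold for $(\wt{\mathbf x}^n)$ with $\wt\ph_j(a,b)=\exp(-\binom j2\wt\Lambda((a,b]))$.

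It suffices to prove (i) along a further subsequence of any given subsequence. By Lemma \ref{lem:scale}, $(\mathbf x^n)$ satisfies \Tight, and we may assume that $\h_n/\sqrt n\to c\in(0,\infty)$. We may also assume the conclusions of Lemma \ref{lem:compact}, for a profile $\ph$ given by $(O,\Lambda,(M_s))$. Put $X_n=\G_n/\h_n$ and $\wt X_n=\wt\G_n/\wt\h_n$. As unrooted spaces, $cX_n$ and $G(1)\wt X_n$ both converge to $\T(f)$.

\emph{Step 1: $c=G(1)$.} Since $X_n$ has height $1$, we have $c\le\diam\T(f)\le2c$ almost surely. It is thus enough to show that, for small $\e>0$, each of the events $\{\diam\wt X_n\ge2-5\e\}$ and $\{\diam\wt X_n\le1+\e\}$ has probability bounded away from $0$ for large $n$.

The first event occurs if two given nodes of level $\wt\iota_n(1-\e)$ have distinct ancestors at level $\wt\iota_n(\e)$. The probability of this tends to $\wt\ph_2(\e,1-\e)>0$. The second event contains the event \eqref{eq:thin} for $m$ large. The latter is an intersection of $m-1$ independent events, one for each slice. By Lemma \ref{lem:lineages}(i), there is $z$ such that at most $z$ lineages cross the upper half of a given slice with probability at least $1/2$. By Lemma \ref{lem:lineages}(iv), their transition matrix across the next quarter converges to $e^{uQ}$ for some $u>0$. So they all merge with probability bounded below.

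\emph{Step 2: locating the root.} By Step 1, we can couple $X_n$ and $\wt X_n$ so that their unrooted GHP distance tends to $0$ in probability. We claim that
\begin{equation}\label{eq:root}
\begin{gathered}
\text{if this distance is less than $\e/2$ and one of the two spaces has diameter at least $2-5\e$,}\\
\text{then their rooted GHP distance is less than $7\e$.}
\end{gathered}
\end{equation}
Embed both spaces in a metric space in which their Hausdorff and Prokhorov distances sum to less than $\e/2$. Call the roots $\rho$ and $\wt\rho$. By symmetry, assume that $u,v\in X_n$ satisfy $d(u,v)\ge2-5\e$. Take $y\in X_n$ within $\e/2$ of $\wt\rho$. Every point of $X_n$ is within $1$ of $\rho$ and within $1+\e$ of $y$. By the four-point condition,
\[
d(y,\rho)+d(u,v)\le\max\big(d(y,u)+d(\rho,v),\ d(y,v)+d(\rho,u)\big)\le2+\e.
\]
So $d(y,\rho)\le6\e$, which proves \eqref{eq:root}.

For large $n$, the hypothesis of \eqref{eq:root} holds with positive probability. The height distributions $\nu_n$ and $\wt\nu_n$ are deterministic, so their Prokhorov distance is then at most $7\e$. Hence $\nu_n\to\wt\nu$.

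\emph{Step 3: $\ph=\wt\ph$.} Let $a<a'<b'<b$ be regular for $\ph$. Choose $\e$ such that $\e$ and $1-\e$ are regular, $\e<\min(a,1-b)$ and $28\e\le\min(a'-a,b-b')$. We claim that, for all $j\ge2$,
\begin{equation}\label{eq:LD}
\wt\ph_2(\e,1-\e)\,\wt\ph_j(a,b)\le4^j\ph_j(a',b')\qquad\text{and}\qquad\ph_2(\e,1-\e)\,\ph_j(a,b)\le4^j\wt\ph_j(a',b').
\end{equation}
The two proofs are identical, and we give the second one. We may assume that the left side is positive. Then the sizes of the levels $\iota_n(1-\e)$ and $\iota_n(b)$ tend to infinity, by Lemma \ref{lem:compact}(b). Follow two distinct nodes of level $\iota_n(1-\e)$ down to level $\iota_n(\e)$. From level $\iota_n(b)$ to level $\iota_n(a)$, follow also $j-2$ further nodes. The probability of seeing no merger is
\[
\ph_2^n(b,1-\e)\,\ph_j^n(a,b)\,\ph_2^n(\e,a)\ge\ph^n_2(\e,1-\e)\,\ph_j^n(a,b).
\]
On this event, $Z_n(a,b)\ge j$ and $\diam X_n\ge2-5\e$ for large $n$. By \eqref{eq:root} and Lemma \ref{lem:compare}, this forces $\wt Z_n(a',b')\ge j$, outside an event of probability $o(1)$. By Lemma \ref{lem:lineages}(ii),
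\[
\P(\wt Z_n(a',b')\ge j)\le4^j\,\E\,e_j(\wt Z_n(a',b'))\le4^j\wt\ph_j^n(a',b').
\]
This proves \eqref{eq:LD}.

By the first inequality in \eqref{eq:LD}, every $\ph_j$ is positive at all regular pairs. So $O=(0,1)$ and all the $M_s$ vanish. Now take logarithms in \eqref{eq:LD}, divide by $\binom j2$ and let $j\to\infty$. We obtain $\Lambda((a',b'])\le\wt\Lambda((a,b])$ and $\wt\Lambda((a',b'])\le\Lambda((a,b])$. Hence $\Lambda=\wt\Lambda$.

\emph{Step 4: from heights back to times.} We first check that $\max_iS_i=o(n)$. Suppose that $S_i\ge2\delta N_n$, and let $k$ be the first later time with $S_k=\lfloor\delta N_n\rfloor$. The interval $(i,k]$ contains at least $\delta N_n$ down-steps, and $\h_n(k)-\h_n(i)\le1/\delta$. So $\nu_n$ gives mass at least $\delta$ to an interval of length $1/(\delta\h_n)$. As $\wt\nu$ has no atoms, this is impossible for large $n$.

Let $t\in[0,1]$ and $i=\lfloor nt\rfloor$. Counting down-steps,
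\[
\nu_n\big([0,\theta_n(i))\big)\le\frac{i+1-S_i}{2N_n}\le\nu_n\big([0,\theta_n(i)]\big).
\]
The middle term tends to $t$, and the distribution function of $\nu_n$ converges uniformly to $\gamma^{-1}$. Hence $\theta_n(\lfloor nt\rfloor)\to\gamma(t)$, which together with Step 1 is \eqref{eq:A}. By Step 3, monotonicity and the continuity of $\wt\ph_j$, we get $\ph_j^n[\lfloor na\rfloor,\lfloor nb\rfloor]\to\wt\ph_j(\gamma(a),\gamma(b))$, which is \eqref{eq:B}. Lemma \ref{lem:translate} gives (i).
\end{proof}

\subsection{Support and dimensions of \texorpdfstring{$\T(f)$}{T(f)}}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Take words which satisfy (i), and let $\mu$ be the mass measure of $\T(f)$.

\emph{Support.} Use the clock $\min(i/n,1)$ and the cells of Section \ref{sec:GHP}. Given $p$ and $\delta>0$, choose $t_l'\in(t_l,t_{l+1})$ with $\binom p2\int_{t_l}^{t_l'}g^2\le\delta$, for $0\le l\le m$. When $k$ and then $n$ are large, with high probability each interval $(t_l,t_l')$ contains the clock values of $p$ distinct sampled leaves. With probability at least $1-\delta-o(1)$, $p$ such leaves have distinct ancestors at level $\iota_n(t_l)$. For $l\ge1$, we apply Lemma \ref{lem:lineages}(iii) to these ancestors. It follows that every cell contains a sampled leaf, with a probability which tends to $1$ as $n\to\infty$ and then $k\to\infty$. In the limit, the support of $\mu$ is almost surely $6\e G(1)$-dense, for every $\e>0$.

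\emph{Upper bound.} Fix $r>0$. For the integers $l\ge0$ with $lr<G(1)$, let $i_l=\max\{i:\h_n(i)\le lr\sqrt n\}$. Let $U_l$ be the number of up-steps in $(i_{l-1},i_l]$. By Lemma \ref{lem:lineages}(i) and \eqref{eq:CS}, for large $n$,
\[
\E\,Z[i_{l-1},i_l]\le1+\frac{U_l}{(r\sqrt n-1)^2},\qquad\text{and}\qquad\sum_lU_l\le n.
\]
The root and the nodes counted by the $Z[i_{l-1},i_l]$ form a $3r$-dense subset of $\G_n/\sqrt n$. By Fatou's lemma, the expected number of balls of radius $4r$ needed to cover $\T(f)$ is at most
\[
1+\frac{G(1)}r+\frac1{r^2}.
\]
By Markov's inequality and the Borel--Cantelli lemma along $r=2^{-m}$, the upper Minkowski dimension is almost surely at most $2$.

\emph{Lower bound.} Let $V$ be sampled from $\mu$, and let $G(B_1)$ be its height. Almost every $t\in(0,1)$ is a Lebesgue point of $g$ and of $g^2$ with $0<g(t)<\infty$. For such $t$, the interval $I_r=\{s:|G(s)-G(t)|\le r\}$ satisfies $|I_r|=O(r)$ and $\int_{I_r}g^2=O(r)$ as $r\to0$. By \eqref{eq:marg}, given $B_1=t$, a second sample can be within distance $r$ of $V$ only if $B_2$ and $C_{1,2}$ both lie in $I_r$. So, for small $r$,
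\[
\E\big[\mu(\mathrm{Ball}(V,r))\,\big|\,B_1=t\big]\le|I_r|\int_{I_r}g^2=O(r^2).
\]
By the Borel--Cantelli lemma, almost surely $\mu(\mathrm{Ball}(V,2^{-m}))\le m^24^{-m}$ for all large $m$. Thus, almost surely, the lower local dimension of $\mu$ is at least $2$ at $\mu$-almost every point. By the mass distribution principle the Hausdorff dimension is at least $2$. The packing and lower Minkowski dimensions lie between the Hausdorff and upper Minkowski dimensions, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH13} R.~Abraham, J.-F.~Delmas and P.~Hoscheit. A note on the Gromov--Hausdorff--Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18 (2013), no.~14.

\bibitem{Ald98} D.~Aldous. Brownian excursion conditioned on its local time. \emph{Electron. Commun. Probab.} 3 (1998), 79--90.

\bibitem{BBKKa} \'E.~Bellin, A.~Blanc-Renaudie, E.~Kammerer and I.~Kortchemski. Uniform attachment with freezing. \emph{Ann. Appl. Probab.} 35 (2025), 2882--2922. arXiv:2308.00493.

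\bibitem{BBKKb} \'E.~Bellin, A.~Blanc-Renaudie, E.~Kammerer and I.~Kortchemski. Uniform attachment with freezing: Scaling limits. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 61 (2025), 2679--2708. Statement numbers refer to arXiv:2308.00484.

\bibitem{BK24} A.~Blanc-Renaudie and E.~Kammerer. Scaling limit of trees with vertices of fixed degrees and heights. arXiv:2409.12897.

\bibitem{BBI01} D.~Burago, Y.~Burago and S.~Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{GMS22} A.~Gonz\'alez Casanova, V.~Mir\'o Pina and A.~Siri-J\'egousse. The symmetric coalescent and Wright--Fisher models with bottlenecks. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:1903.05642.

\bibitem{KK03} I.~Kaj and S.~M.~Krone. The coalescent process in a population with stochastically varying size. \emph{J. Appl. Probab.} 40 (2003), 33--48.

\bibitem{LWZ25} X.~Li, C.~Wang and Y.~Zheng. From Cannings model to Brownian motion conditioned on local time profile. arXiv:2511.09517.

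\bibitem{Tav84} S.~Tavar\'e. Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theoret. Population Biol.} 26 (1984), 119--164.

\end{thebibliography}

\appendix

\section{Background on the GH and GHP topologies}\label{sec:app}

Let $(X,\rho,\mu)$ and $(X',\rho',\mu')$ be rooted compact metric spaces with Borel probability measures. Their GHP distance is
\[
d_{\rm GHP}(X,X')=\inf\big(d(\rho,\rho')+d_{\rm H}(X,X')+d_{\rm P}(\mu,\mu')\big).
\]
The infimum runs over the isometric embeddings of both spaces in a common metric space, and $d_{\rm H}$ and $d_{\rm P}$ are the Hausdorff and Prokhorov distances. Dropping the last term gives $d_{\rm GH}$, and dropping the first term gives the unrooted versions. The corresponding spaces of isometry classes are Polish. We refer to \cite{ADH13,BBI01} for background, and we use the following standard facts.
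\begin{itemize}
\item[--] If $d_{\rm GH}(X,X')<\delta$, there is a correspondence of distortion at most $2\delta$ which matches the roots.
\item[--] If a correspondence matches the roots, has distortion at most $\delta$, and has mass at least $1-\delta$ under some coupling of $\mu$ and $\mu'$, then $d_{\rm GHP}(X,X')\le3\delta$.
\item[--] On a compact set of spaces, the size of $\e$-separated subsets is bounded, for each $\e>0$.
\item[--] GHP convergence implies the joint convergence in distribution of the space and of finitely many independent samples from its measure.
\end{itemize}

\begin{lemma}\label{lem:approx}
Let $(X_n)$ be random elements of a complete separable metric space. Assume that for each $\delta>0$ there are random elements $Y_n^\delta$ which converge in distribution to some $Y^\delta$ and satisfy $\limsup_n\P(d(X_n,Y_n^\delta)>\delta)\le\delta$. Then $X_n$ converges in distribution, and its limit is the limit in distribution of $Y^\delta$ as $\delta\to0$.
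\end{lemma}

\begin{proof}
For large $n$, the laws of $X_n$ and $Y^\delta$ are within Prokhorov distance $2\delta$. So the laws of the $X_n$ form a Cauchy sequence for this complete distance, and their limit is within $2\delta$ of the law of $Y^\delta$.
\end{proof}

\end{document}
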